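\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\artanh}{artanh}
\title{Conformal deformation method and exact multivortices in
generalized Abelian Higgs-Chern-Simons models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the deformation method for self-dual generalized Abelian
Higgs-Chern-Simons models from domain walls to vortices without
rotational symmetry, by deforming the coordinates together with the
fields. Among the models with a Higgs vacuum and a kinetic term that
is regular at the origin, exactly one admits nontrivial deformations
of all its solutions, up to scale. We show that it has compact
topological vortices on the flat plane for every choice of the zeros
of the Higgs field, and that each simply connected vortex core is
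described by rational functions of a uniformizing variable. This
covers all collinear configurations and all sufficiently dense
clusters, for any vortex number. As examples we construct polygonal
configurations, and we prove that the two-vortex solution is unique
and obtain it, with its angular momentum, in elementary functions at
every separation.
\end{abstract}

\section{Introduction}

Self-dual gauge theories support static configurations of several
vortices at arbitrary positions. In the relativistic Abelian
Higgs-Chern-Simons (HCS) model~\cite{HJ} these vortices carry electric
charge and angular momentum, and they coexist with the domain wall of
Jackiw, Lee and Weinberg (JLW)~\cite{JLW}. Self-duality survives when
the scalar kinetic term is multiplied by a function
$\omega(|\phi|)$, provided that the potential is adjusted
accordingly~\cite{Gen}.

This freedom can be used to look for solvable models. The deformation
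method~\cite{Def} does so by composing a known solution with a
function of the field. After a first application to gauge
systems~\cite{SR}, Losano, Malbouisson, Rubiera-Garcia and dos
Santos~\cite{LMRS} used it to generate analytic walls of generalized
HCS models from the JLW wall. It was then adapted to monopoles in
ref.~\cite{Mono}, where its extension to vortices was proposed.
Related constructions have since given analytic vortices in
generalized models~\cite{Analytic}, as well as compact vortices, which
reach the vacuum at a finite distance~\cite{Compact,ASW}.

Those analytic vortices are rotationally symmetric, or are
juxtapositions of compact vortices that do not overlap. Exact
overlapping vortices are known where the Liouville equation applies:
on the hyperbolic plane and other curved
surfaces~\cite{Witten,Manton}, and for the nontopological solitons of
the nonrelativistic Jackiw-Pi model~\cite{JP,HY}. We know of no closed
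form for overlapping topological vortices at distinct points of the
flat plane in a relativistic HCS model.

In this Letter we obtain such solutions by deformation. We first
recall the Bogomol'nyi-Prasad-Sommerfield (BPS) equations and explain
why a deformation of the field alone cannot produce them. Next we let
the deformation act on the coordinates too, which singles out one
model. Its topological vortices solve a free-boundary problem. We
prove that they exist for all vortex positions, and we reduce the
problem to polynomial equations whenever the core has no holes. Three
examples follow, the last being the complete solution of the
two-vortex problem. We end with some comments.

\section{BPS vortices in the generalized Abelian HCS model}

In the dimensionless variables of ref.~\cite{LMRS}, the Lagrangian
density is
\begin{equation}\label{L}
\mathcal L=\omega(h)|D_\mu\phi|^2-V(h)
+\tfrac14\epsilon^{\alpha\beta\gamma}A_\alpha F_{\beta\gamma},
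\end{equation}
where $\phi=he^{i\theta}$, $D_\mu=\partial_\mu+iA_\mu$ and
$\epsilon^{012}=1$. The self-dual models~\cite{Gen} are specified by a
function $W(h)$ through
\begin{equation}\label{W}
dW/dh=-2\omega h,\qquad V=\omega h^2W^2 .
\end{equation}
We take $\omega$ positive and analytic for $0\le h<1$, and place the
Higgs vacuum at $h=1$, so that $W\to0$ as $h\to1$.

Put $z=x+iy$, $v=\ln h$ and $\hat A_i=A_i+\partial_i\theta$. The static
equations of motion are
\begin{gather}
B\equiv-F_{12}=2\omega h^2A_0,\qquad
\partial_1A_0=-2\omega h^2\hat A_2,\qquad
\partial_2A_0=2\omega h^2\hat A_1,\label{gauge}\\
2\nabla\cdot(\omega h^2\nabla v)=
(\omega h^2)_v\,\big(|\nabla v|^2+\hat A_i\hat A_i-A_0^2\big)+V_v,
\label{scalar}
\end{gather}
where the subscript $v$ denotes a derivative. With the Gauss law,
which is the first of eqs.~(\ref{gauge}), the energy density becomes
\begin{equation}\label{energy}
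\varepsilon=\omega|(D_1+iD_2)\phi|^2+\omega h^2(A_0-W)^2
-\partial_1(W\hat A_2)+\partial_2(W\hat A_1).
\end{equation}
The squares vanish when
\begin{equation}\label{BPS}
A_0=W(h),\qquad \hat A_1=-\partial_2v,\qquad \hat A_2=\partial_1v .
\end{equation}
If $\phi$ has zeros of order $n_j$ at the points $z_j$, with
$\theta=\sum_jn_j\arg(z-z_j)$, the Gauss law then reads
\begin{equation}\label{vortex}
\Delta v+\cB(v)=2\pi\sum_jn_j\delta_{z_j},\qquad
\cB=2\omega h^2W=-WW_v ,
\end{equation}
and the remaining equations (\ref{gauge}) and (\ref{scalar}) follow by
substitution. A solution is topological if $h\to1$ at infinity. Its
flux and charge equal $2\pi N$, with $N=\sum_jn_j$, and its energy
saturates the bound $E\ge2\pi NW(0)$ given by eq.~(\ref{energy}).

\subsection{The standard wall and its deformations}

For $\omega=1$ one has $W=1-h^2$ and the JLW wall
$h=(1+e^{-2x})^{-1/2}$, which obeys $h'=hW$. The prescription of
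ref.~\cite{LMRS} sets $h=f(\tilde h)$ and gives a wall $\tilde h$ of
the model with
\begin{equation}\label{old}
\widetilde W(\tilde h)=
\frac{f(\tilde h)\,W(f(\tilde h))}{\tilde h\,f'(\tilde h)} .
\end{equation}

Suppose that we try the same on a planar solution, and that both $v$
and $\tilde v=\Phi(v)$ obey equations of the form (\ref{vortex}). Then
$\Phi''|\nabla v|^2=\Phi'\cB(v)-\widetilde\cB(\Phi(v))$. Wherever
$\Phi''\ne0$ and $\nabla v\neq0$, both $|\nabla v|$ and $\Delta v$ are
thus functions of $v$, and so is the curvature
$\nabla\cdot(\nabla v/|\nabla v|)$ of the level lines. These lines are
equidistant and have constant curvature, so they are parallel straight
lines or concentric circles. This is the classical property of
isoparametric functions. Apart from the power maps
$\tilde h\propto h^k$, deformations of the field alone therefore apply
only to walls and to rotationally symmetric solutions.

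\section{The deformation method}

Consider the more general deformation
\begin{equation}\label{general}
\tilde v(z)=\Phi\big(z,v(g(z))\big),
\end{equation}
where $g$ is a local diffeomorphism of the plane and $\Phi$ is smooth,
with $\Phi_v>0$. We require it to map every local solution of
$\Delta v+\cB=0$ with small enough $h$ to a solution of
$\Delta\tilde v+\widetilde\cB=0$. The analysis is the Euclidean form of
Lie's treatment of nonlinear wave equations~\cite{Lie}.

By the Cauchy-Kovalevskaya theorem, the value, the gradient and the
traceless part of the Hessian of $v$ can be chosen freely at a point.
The terms of $\Delta\tilde v$ containing the traceless Hessian must
cancel, so $g$ is conformal, and we take it holomorphic after a
reflection. The terms quadratic and linear in the gradient then give
$\Phi_{vv}=0$ and $\nabla\Phi_v=0$. Hence
$\tilde v=k\,v\circ g+\sigma(z)$ with a constant $k>0$, and
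\[
k|g'|^2\cB(v)-\Delta\sigma=\widetilde\cB(kv+\sigma).
\]
Differentiating in $v$ and in the position, and eliminating
$\widetilde\cB$, we find
\[
k\,\cB'(v)\,\nabla\ln|g'|^2=\cB''(v)\,\nabla\sigma .
\]
Now $\cB\simeq2\omega(0)W(0)e^{2v}$ as $v\to-\infty$, so $\cB$ is not
affine. One possibility is that $|g'|$ and $\sigma$ are both constant.
The deformation is then trivial, being a power map composed with a
similarity of the plane. Otherwise $\cB''/\cB'$ is constant, and the
behaviour at $-\infty$ forces $\cB\propto e^{2v}$. Integrating
$\cB=-WW_v$ and rescaling lengths, we conclude that \emph{nontrivial
deformations can exist only for the model}
\begin{equation}\label{model}
W=\sqrt{1-h^2},\qquad \omega=\frac1{2\sqrt{1-h^2}},\qquad
V=\frac12h^2\sqrt{1-h^2},\qquad 0\le h\le1 .
\end{equation}
(A power map relates it to the model with $W\propto\sqrt{1-h^4}$, whose
one-dimensional solutions were studied in ref.~\cite{Lump}.)

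In this model they do exist, since $\tilde h=|g'|\,h\circ g$ preserves
the equation $\Delta v+e^{2v}=0$. A seed is supplied by the JLW wall.
With $f(\tilde h)=\sin(\frac12\arcsin\tilde h)$, eq.~(\ref{old}) gives
the model (\ref{model}), and the half $x<0$ of the wall becomes
$1/\cosh x$. Deforming this by $g$ and writing $G=e^g$, we get
\begin{equation}\label{Liou}
h=\frac{|g'|}{\cosh(\operatorname{Re}g)}=\frac{2|G'|}{1+|G|^2}.
\end{equation}
By Liouville's theorem~\cite{Liouville}, every solution of
$\Delta v+e^{2v}=0$ has this form locally, with $G$ unique up to a
rotation of the Riemann sphere. A rotation makes $0<|G|<1$ near any
given point. So, wherever $0<h<1$, every BPS solution of the model is
locally a deformation of the JLW wall. The main task is to find the
deformations that meet the topological boundary condition.

\subsection{Compact topological vortices}

We call $\Omega=\{h<1\}$ the core. Outside it the fields are in the
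vacuum, with $D_\mu\phi=0$ and no charge, current or energy. In terms
of $u=-v$, a topological vortex is a distributional solution of
\begin{equation}\label{FB}
\Delta u=e^{-2u}\,\mathbf 1_{\{u>0\}}-2\pi\sum_jn_j\delta_{z_j},
\qquad u\ge0,\qquad u\to0\ \text{ at infinity}.
\end{equation}
Away from the $z_j$ the Laplacian is bounded, so $u$ is $C^1$ there and
$u=|\nabla u|=0$ on $\partial\Omega$.

The core is bounded. Indeed, if $p$ is far away, then $u\le1/10$ on the
unit disc around $p$. On the part of this disc inside $\Omega$ the
function $u-|z-p|^2/5$ is subharmonic, because $e^{-1/5}>4/5$, and it
is nonpositive on the boundary. Hence $u(p)=0$. Also, each component of
$\Omega$ contains a vortex point, since otherwise $u$ would be positive
and subharmonic on it with zero boundary values.

The divergence of $\omega$ at $h=1$ produces no sources on
$\partial\Omega$. The gradient estimate for a nonnegative function with
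bounded Laplacian on a disc of radius $r$ gives
$|\nabla u|\le C(u/r+r)$ at the centre. Taking $r=\sqrt u$, we get
$|\nabla u|\le C'W$ near $\partial\Omega$. Thus $A_0=W$ is Lipschitz,
the current is bounded, and eqs.~(\ref{gauge}) hold across
$\partial\Omega$ as distributions. The energy density
$h^2(|\nabla u|^2+W^2)/W$ tends to zero on $\partial\Omega$, and
$E=2\pi N$.

We obtain these vortices as limits of vortices of regular models,
following the large-exponent route to compactness of
ref.~\cite{Compact}. For $l=1,2,\dots$ let
\begin{equation}\label{reg}
W_l^2=\int_{h^2}^1(1-t^l)\,dt,\qquad
\omega_l=\frac{1-h^{2l}}{2W_l},\qquad \cB_l=h^2(1-h^{2l}).
\end{equation}
Each $\omega_l$ is smooth and positive on $0\le h\le1$, and $l=1$ is the
JLW model up to scale. We show that \emph{for any $z_j$ and $n_j$,
eq.~(\ref{FB}) has a solution with all the symmetries of the
configuration, whose $h$ is a uniform limit of topological solutions of
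the models (\ref{reg}) along a sequence $l\to\infty$.}

The choice $G\propto z^{n+1}$ in eq.~(\ref{Liou}) gives
\begin{equation}\label{radial}
h_n(r)=\frac{2(n+1)(r/r_n)^n}{n+2+n(r/r_n)^{2n+2}}
\quad\text{for }r\le r_n=\sqrt{n(n+2)} .
\end{equation}
This function increases to $1$ and has zero slope at $r_n$. Continued
by $h_n=1$, it solves eq.~(\ref{FB}) for $n$ coincident vortices.

Now place the centroid of the vortices at the origin, and choose $r_*>0$
with $|z_j|\le r_*/2$ for all $j$. For $r\ge r_*$ set
$u_+=-\ln h_m(r/3)$. For $r<r_*$ set
$u_+=-\ln h_m(r_*/3)+\sum_jn_j\Gamma_j$, where
$\Gamma_j\simeq-\ln|z-z_j|$ is the Dirichlet Green function of that
disc. At $r_*$ the inner radial slope is at least $-3N/r_*$, while the
outer one tends to $-\infty$ as $m\to\infty$. Fixing $m$ large, we have
a compactly supported $u_+\ge0$ with
\[
\Delta u_+\le\tfrac19e^{-2u_+}-2\pi\sum_jn_j\delta_{z_j}.
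\]
Let $\gamma_l(u)=e^{-2u}(1-e^{-2lu})$ for $u\ge0$, and $\gamma_l=0$ for
$u<0$. Since $e^{-2}(1-e^{-2})>1/9$, the function $u_++1/l$ is a
supersolution of
\[
\Delta u=\gamma_l(u)-2\pi\sum_jn_j\delta_{z_j}.
\]
On a large centred disc with zero boundary values, a smaller
subsolution is obtained by replacing $\gamma_l$ with $1$. Monotone
iteration, as used for the standard model in ref.~\cite{SY}, gives a
solution between the two. It inherits their symmetries, and it is
nonnegative by the maximum principle.

The functions $u+\sum_jn_j\ln|z-z_j|$ so obtained have Laplacian
between $0$ and $1$ and are locally bounded in $L^1$. They are therefore
locally bounded in $W^{2,p}$ for all finite $p$, uniformly in the disc
and in $l$. Letting the disc grow along a subsequence, we get a
solution on the plane with $0\le u_l\le u_++1/l$. It decays at
infinity, because $\gamma_l(u)/u$ has a positive lower bound on
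$(0,1/l]$. A subsequence of the $u_l$ converges, with their regular
parts converging locally in $C^1$, to a function with $0\le u\le u_+$.
Where $u>0$ we have $\gamma_l(u_l)\to e^{-2u}$. On $\{u=0\}$ we have
$\Delta u=0$ almost everywhere, as for any $W^{2,p}$ function. So $u$
solves eq.~(\ref{FB}).

Next we locate the possible holes of the core of any solution, by the
method of moving planes~\cite{Planes}. Let the vortices lie in
$x\le0$. For $\lambda>0$ put $u^\lambda(x,y)=u(2\lambda-x,y)$ and
$O_\lambda=\{x>\lambda,\ u>u^\lambda\}$. On $O_\lambda$ we have
$\Delta(u-u^\lambda)\ge-2(u-u^\lambda)$. By the Faber-Krahn inequality,
$O_\lambda$ is either empty or has area larger than a fixed positive
constant. It is empty for large $\lambda$.

Let $\lambda_0\ge0$ be the least number such that $O_\lambda$ is empty
for all $\lambda>\lambda_0$, and suppose that $\lambda_0>0$. On each
component of $\Omega\cap\{x>\lambda_0\}$ the function
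$u^{\lambda_0}-u\ge0$ is superharmonic, so it is either positive or
identically zero. In the second case this component and its mirror
image would give a component of $\Omega$ without vortices, which is
impossible. The inequality is thus strict, and the area of $O_\lambda$
tends to zero as $\lambda\to\lambda_0$ by dominated convergence. Then
$O_\lambda$ is empty for all $\lambda$ near $\lambda_0$, a
contradiction. Hence $u$ is nonincreasing in $x$ for $x\ge0$.

The direction was arbitrary. Consequently, any vacuum point outside the
interior of the convex hull of the $z_j$ is joined to infinity by a ray
of vacuum points. Moreover, $\Omega$ contains the disc
$r=|z-z_j|<\sqrt{2n_j}$. To see this, let
$u_-=n_j\ln(\sqrt{2n_j}/r)+(r^2-2n_j)/4>0$ in that disc and $u_-=0$
outside. The difference $u_--u$ is subharmonic wherever it is positive,
so $u\ge u_-$. It follows that \emph{all components of the core are
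simply connected if the vortices are collinear, or if the discs
$|z-z_j|<\sqrt{2n_j}$ cover their convex hull.} In the second case,
which is an open set of configurations for every $N$, the core is also
connected.

\subsection{Closed form of the deformation}

Take a simply connected component of the core. Let it contain $M$
distinct vortex points of total multiplicity $N$, and set $d=N+M$. Let
$z(\zeta)$ map the unit disc conformally onto it, with
$z(\zeta_j)=z_j$. We write $F^*(\zeta)=\overline{F(1/\bar\zeta)}$, and
$F^\#=\zeta^mF^*$ for a polynomial whose degree is declared to be at
most $m$. Define
\[
\Pi=\prod_j(\zeta-\zeta_j),\qquad
\Pi^\#=\prod_j(1-\bar\zeta_j\zeta),\qquad
\Theta=\prod_j(\zeta-\zeta_j)^{n_j/2}(1-\bar\zeta_j\zeta)^{n_j/2+1},
\]
and the polynomial $L=\Pi\,\Pi^\#\,\Theta'/\Theta$. Our main result is
that \emph{there are polynomials $P$ and $Q$ of degree at most $d$, and
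$U$ of degree at most $2M-2$, such that}
\begin{equation}\label{main}
G=\frac PQ,\qquad h=\frac{|\Theta|^2}{|P|^2+|Q|^2},\qquad
\frac{dz}{d\zeta}=\frac{2U}{(\Pi^\#)^2},
\end{equation}
\emph{and they obey}
\begin{equation}\label{poly}
\Pi\,\Pi^\#P'-LP=UQ^\#,\qquad \Pi\,\Pi^\#Q'-LQ=-UP^\# .
\end{equation}
The gauge field then follows from eq.~(\ref{BPS}). The proof uses
reflection across the free boundary, an idea from the theory of planar
and spherical quadrature domains~\cite{AS,GT} that has also given exact
vortices in ideal fluids~\cite{Crowdy}. It assumes no regularity of
$\partial\Omega$.

Introduce locally the vector $\psi=(G,1)/\sqrt{2G_z}$, which is defined
up to a constant $SU(2)$ matrix. It satisfies $|\psi|^2=1/h$ and
$\det(\psi_z,\psi)=1/2$. Let $\chi=2\psi_z$ and
$\epsilon(\psi_1,\psi_2)=(\psi_2,-\psi_1)$. Expanding $\chi$ in the
orthogonal basis $\psi$, $\epsilon\bar\psi$ gives
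\begin{equation}\label{key}
\chi=h\,\epsilon\bar\psi-2v_z\psi .
\end{equation}

The monodromy of $\psi$ around $z_j$ lies in $SU(2)$. After
diagonalizing it, the components of $\psi$ are $(z-z_j)^{\pm\vartheta}$
times single-valued functions, with $\vartheta$ real. As $|\psi|$ is
comparable to $|z-z_j|^{-n_j/2}$, these functions are meromorphic and
one component has order exactly $-n_j/2$. So
$\vartheta\equiv n_j/2$ modulo $1$, and $(z-z_j)^{n_j/2}\psi$ is
holomorphic and nonzero at $z_j$. With the Blaschke product
$b=\prod_j[(\zeta-\zeta_j)/(1-\bar\zeta_j\zeta)]^{n_j}$, the vectors
\[
\Psi=\sqrt b\,\psi,\qquad \Xi=\chi/\sqrt b
\]
are therefore single-valued on the disc. The first is holomorphic, and
the only poles of the second are at the $\zeta_j$, with order $n_j+1$.

As $|\zeta|\to1$, we have $h\to1$, $v_z\to0$ and $|b|\to1$ uniformly, so
eq.~(\ref{key}) gives $\Xi-\epsilon\bar\Psi\to0$. Thus the imaginary
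parts of $\Xi_1+\Psi_2$ and $\Xi_2-\Psi_1$, and the real parts of
$\Xi_1-\Psi_2$ and $\Xi_2+\Psi_1$, tend to zero. By the Schwarz
reflection principle, $\Psi$ and $\Xi$ continue across the circle, and
$\Psi=-\epsilon\,\Xi^*$ outside it. Hence $\Psi$ is rational, with poles
only at the points $1/\bar\zeta_j$, of order $n_j+1$. This means that
$\Psi=(P,Q)/\prod_j(1-\bar\zeta_j\zeta)^{n_j+1}$ with $P$ and $Q$ of
degree at most $d$. Equivalently $\psi=(P,Q)/\Theta$, which gives the
first two of eqs.~(\ref{main}).

The function $\alpha=\frac12dz/d\zeta=\det(\Psi',\Psi)/b$ is now
rational too, and it has no poles in the closed disc. We have
$\chi=\epsilon\psi^*$ and
\begin{equation}\label{system}
\psi'=\alpha\chi,\qquad \chi'=\beta\psi,\qquad \beta=\alpha^*/\zeta^2,
\end{equation}
where the second equation is the reflection of the first. The function
$\beta$ is regular for $|\zeta|\ge1$ and is $O(\zeta^{-2})$ at infinity.
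Since $\psi$ never vanishes in the disc, $\beta$ can have poles only at
the $\zeta_j$. Inserting $\psi\sim(\zeta-\zeta_j)^{-n_j/2}$ in
eqs.~(\ref{system}) gives
$\alpha\beta\simeq n_j(n_j+2)/[4(\zeta-\zeta_j)^2]$, so these poles are
double. Therefore $\beta=U^\#/\Pi^2$ and $\alpha=U/(\Pi^\#)^2$, with $U$
of degree at most $2M-2$ and
\begin{equation}\label{res}
U(\zeta_j)\,U^\#(\zeta_j)=\tfrac14n_j(n_j+2)
\big[\Pi'(\zeta_j)\,\Pi^\#(\zeta_j)\big]^2 .
\end{equation}
Finally, $\Theta^*=\zeta^{-d}\,\Theta\,\Pi/\Pi^\#$ turns
$\psi'=\alpha\epsilon\psi^*$ into eqs.~(\ref{poly}). This completes the
proof.

Conversely, take a solution of eqs.~(\ref{poly}) with $(P,Q)\ne0$ at
each $\zeta_j$. Then $\psi=(P,Q)/\Theta$ obeys
$\psi'=\alpha\epsilon\psi^*$, so $\psi\cdot\psi^*$ is a positive
constant, which we normalize to $1$. It follows that
$\det(\psi',\psi)=\alpha$, and $h=|\psi|^{-2}$ has the form
(\ref{Liou}), with zeros of order $n_j$. On the circle $h=1$ and
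$v_z=-h\,\psi_z\cdot\bar\psi=0$. By Green's formula, \emph{if $z(\zeta)$
is injective and $h<1$ in the open disc, then eqs.~(\ref{main}),
continued by $h=1$, solve eq.~(\ref{FB}).}

On the circle, $\psi'=\alpha\epsilon\bar\psi$ is a real-linear ordinary
differential equation that is invariant under $SU(2)$. Since $SU(2)$ is
transitive on unit vectors, $U$ and the $\zeta_j$ determine the
normalized pair $(P,Q)$ up to $SU(2)$, and hence they determine $h$.

The angular momentum also takes a simple form. With the momentum
density $B\hat A_i$, eq.~(\ref{BPS}) and an integration by parts, we
find for any topological solution
\begin{equation}\label{spin}
J=\int_\Omega h^2\,r\partial_rv\;d^2x=\int(1-h^2)\,d^2x
=\operatorname{Area}(\Omega)-2\pi N,
\end{equation}
where the overall sign is fixed by taking $J$ positive.

\subsection{Example I}

For a component containing a single vortex point we may take
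$\zeta_1=0$. Then $U$ is a constant, and eq.~(\ref{res}) says that the
component is a disc of radius $\sqrt{n(n+2)}$ centred at that point.
Hence eq.~(\ref{radial}) is the only topological solution with one zero
of order $n$. It has $E=2\pi n$ and $J=\pi n^2$.

Nontopological solutions need no free boundary. If $G$ is any rational
function of $z$ of degree $m\ge1$, then $G(z/\ell)$ gives $h<1$
everywhere for large enough $\ell$. The Jackiw-Pi
profiles~\cite{JP,HY} are thus exact smooth solutions of the
relativistic model (\ref{model}), with flux and energy $4\pi m$.

\subsection{Example II}

Place $N\ge2$ unit vortices at the points $se^{2\pi ij/N}$, and consider
a solution with the symmetry of this polygon and with a connected,
simply connected core. By the results above, one exists at least for
all $0<s<\sqrt2$. Normalize the conformal map by $z(0)=0$ and
$z'(0)>0$, and put $w=\zeta^N$. Symmetry gives
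\[
\Pi=w-a,\qquad \Pi^\#=1-aw,\qquad
\zeta L=\tfrac N2\,w\,(1+3a^2-4aw),\qquad U=U_0+U_1w,
\]
with $0<a<1$ and real $U_0$, $U_1$. In terms of $X=U_0+aU_1$ and
$Y=U_1+aU_0$, eq.~(\ref{res}) reads $XY=\frac34N^2a(1-a^2)^2$. Setting
$\rho=X/Y$, we obtain
\begin{equation}\label{U}
U=\frac N2\sqrt{\frac{3a}\rho}\;\big[(\rho-a)+(1-a\rho)w\big].
\end{equation}
Since $U$ has no zero in the disc, $|U_1|\le U_0$, which means that
$\rho\ge1$.

Fix the $SU(2)$ freedom by $P(0)=0$ and $Q(0)>0$. These conditions and
eqs.~(\ref{poly}) are preserved by conjugation of the coefficients, and
by $(P,Q)\to(\tau^{-1}P(\tau\zeta),Q(\tau\zeta))$ with $\tau^N=1$. By
uniqueness,
\begin{equation}\label{PQ}
P=\zeta(p_0+p_1w),\qquad Q=q_0+q_1w+q_2w^2,\qquad
h=\frac{|w-a|\,|1-aw|^3}{|P|^2+|Q|^2},
\end{equation}
with real coefficients. The terms $w^0$ and $w^3$ of the first of
eqs.~(\ref{poly}) give
\begin{equation}\label{p}
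p_0=-\frac{U_0q_2}a,\qquad p_1=\frac{U_1q_0}{(N-1)a},
\end{equation}
and the second of eqs.~(\ref{poly}) gives
\begin{align}
\tfrac N2\,[2aq_1+(1+3a^2)q_0]&=U_0p_1,\nonumber\\
\tfrac N2\,[2aq_1+(3+a^2)q_2]&=-U_1p_0,\label{three}\\
\tfrac N2\,[4a(q_0-q_2)+(1-a^2)q_1]&=-U_0p_0-U_1p_1 .\nonumber
\end{align}
The first two of these say that $q_1=-k_0q_0=-k_2q_2$, where
\[
k_0=\frac{1+3a^2}{2a}-\frac{N\eta}{N-1},\qquad
k_2=\frac{3+a^2}{2a}-N\eta,\qquad
\eta=\frac34\Big(a+\frac1a-\rho-\frac1\rho\Big).
\]
On the circle $|P|^2+|Q|^2=|1-aw|^4$, and the term $w^2$ gives
$q_0q_2=a^2$. Thus $k_0$ and $k_2$ could only vanish together. That would
require $N-4+(3N-4)a^2=0$, hence $N=3$, $a^2=1/5$ and
$\rho+1/\rho=22/(9\sqrt5)<2$, which is impossible. Therefore
\begin{equation}\label{q}
q_0=a\sqrt{k_2/k_0},\qquad q_1=-k_0q_0,\qquad q_2=a^2/q_0 .
\end{equation}
The solution is given by eqs.~(\ref{main}), (\ref{U})--(\ref{p}) and
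(\ref{q}), with $a$ and $\rho$ related by the last of
eqs.~(\ref{three}):
\begin{equation}\label{curve}
4a(k_2-k_0)-(1-a^2)k_0k_2=\frac{3N}{2\rho}
\Big[(\rho-a)^2k_0-\frac{(1-a\rho)^2}{N-1}\,k_2\Big].
\end{equation}

\subsection{Example III}

We now find all topological solutions with two unit vortices at a
distance $2s>0$, without assuming any symmetry. The vortices are
collinear, so the components of the core are simply connected. If there
are two components, Example I shows that they are disjoint discs of
radius $\sqrt3$, and then $s\ge\sqrt3$.

If the core is connected, choose $\zeta_{1,2}=\pm\sqrt a$ and write
$U=U_0+\kappa\zeta+U_1\zeta^2$, with complex coefficients. Rotating the
$z$ plane multiplies $U$ by a phase, so we may take $\kappa\ge0$. With
$X$ and $Y$ as before, eq.~(\ref{res}) becomes
\[
(X\pm\kappa\sqrt a)(\bar Y\pm\kappa\sqrt a)=3a(1-a^2)^2 .
\]
If $\kappa>0$, subtraction gives $X+\bar Y=0$, that is,
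$U_1=-\bar U_0$. Then $\operatorname{Re}(U/\zeta)=\kappa>0$ on the
circle, so $U$ has a zero in the disc by the argument principle. This
is excluded, and hence $\kappa=0$. A rotation now makes $X$ and $Y$
positive, and the formulas of Example II apply with $N=2$.

Put $\nu=\frac32(\rho+1/\rho)$ and $c=a+1/a$. Then $k_0=\nu-1/a$ and
$k_2=\nu-a$. After division by $1-a^2$, eq.~(\ref{curve}) reduces to
$c\,(\nu+3\rho)=\nu^2+3\nu(\rho-1/\rho)+3$, whose solution is
\begin{equation}\label{c}
a+\frac1a=2\rho-\mu,\qquad
\mu=\frac{3(\rho^2-1)^2}{2\rho\,(3\rho^2+1)} .
\end{equation}
Equivalently, $c=\frac32(\rho-1/\rho)+8\rho/(3\rho^2+1)$. The last term
has slope at least $-1$, so $c$ increases from $2$ to $\infty$, and $a$
decreases from $1$ to $0$, as $\rho$ runs over $(1,\infty)$. Integrating
$dz/d\zeta$, we get the conformal map and the half-separation
$s=z(\sqrt a)$:
\begin{equation}\label{map}
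z=\sqrt{\frac3\rho}\left[\frac{(1-a^2)\,\zeta}{\sqrt a\,(1-a\zeta^2)}
+\mu\artanh(\sqrt a\,\zeta)\right],\qquad
s=\sqrt{\frac3\rho}\;(1+\mu\artanh a).
\end{equation}

It remains to show that $s$ determines $\rho$. Since $a$ decreases and
$\artanh a<a/(1-a^2)=(c^2-4)^{-1/2}$, we have $ds/d\rho<0$ provided that
$(2\rho\mu'-\mu)^2<c^2-4$. With $t=\rho^2>1$,
\begin{gather*}
0<2\rho\mu'-\mu=\mu\Big[1+\frac8{t-1}+\frac4{3t+1}\Big]
\le\frac{3(t-1)(t+3)}{\rho\,(3t+1)},\\
c^2-4=\frac{(t-1)(9t-1)(9t^2+14t+9)}{4t\,(3t+1)^2}.
\end{gather*}
The required inequality follows because, with $\xi=t-1>0$,
\[
(9t-1)(9t^2+14t+9)-36(t-1)(t+3)^2=256-32\xi+72\xi^2+45\xi^3>0 .
\]
The same bound on $\artanh a$ shows that $\mu\artanh a$ tends to zero as
$\rho\to1$ and stays bounded as $\rho\to\infty$. Thus $s$ decreases
strictly from $\sqrt3$ to $0$.

We already know that a solution exists for every $s$, and we have now
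found that there is only one candidate. Hence \emph{the two-vortex
solution is unique. For $s\ge\sqrt3$ it consists of two copies of
$h_1$. For $0<s<\sqrt3$ it is given by eqs.~(\ref{U})--(\ref{p}) and
(\ref{q}) with $N=2$, together with eqs.~(\ref{c}) and (\ref{map}).} In
particular, the map (\ref{map}) is injective and $h<1$ in the disc for
every $\rho>1$. Uniqueness also implies that the whole sequence of
two-vortex solutions constructed for the regular models (\ref{reg})
converges to this solution.

The area of the core is $\frac1{2i}\oint z(1/\zeta)\,z'(\zeta)\,d\zeta$.
The poles of $z(1/\zeta)$ at $\pm\sqrt a$ contribute $3\pi$ each, and the
logarithmic cut between them contributes $\pi\mu s\sqrt{3/\rho}$. From
eq.~(\ref{spin}),
\begin{equation}\label{J}
J=2\pi+\frac{3\pi\mu}{\rho}\,(1+\mu\artanh a).
\end{equation}
This interpolates between $J=2\pi$ for vortices in contact and $J=4\pi$
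for coincident ones, while the energy remains $4\pi$. The dependence of
$J$ on the separation expresses the statistical interaction of
Chern-Simons vortices~\cite{Stat}, and eq.~(\ref{J}) gives it exactly in
this model.

\section{Ending Comments}

When it acts on the coordinates as well as on the fields, the
deformation method leads from the JLW wall to overlapping topological
vortices on the flat plane. For any number of vortices in a simply
connected core, the field equations and the unknown boundary are
replaced by the finite polynomial system (\ref{poly}). The model has a
kinetic function that diverges at the vacuum. This is forced by the
requirement that a nontrivial deformation exist, and for each
configuration a solution is recovered as a limit from regular models.

We have worked out eqs.~(\ref{poly}) explicitly for the configurations
in the examples, and we have proved uniqueness only for coincident
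vortices and for two unit vortices. Cores with holes are covered by the
existence result and by the local formula (\ref{Liou}), but not by the
rational form (\ref{main}). For them the reflection would have to be
carried out on a surface of higher genus, which we leave open.

\end{document}
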